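\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,setspace}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}

\title{\textbf{\Large Information Validates the Prior:\\ A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kartik, Lee, and Suen (2021) show that, under likelihood-ratio conditions on priors and experiments, Anne expects better information to pull Bob's posterior mean further toward her own prior mean. We give a short, self-contained proof. A change of measure and one pointwise inequality reduce the theorem to the martingale property of Bob's beliefs. The same inequality shows that Blackwell's order can be weakened to a comparison of the dispersion of posterior expectations.
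\end{abstract}

\onehalfspacing

\section{Introduction}
\label{sec:intro}

A Bayesian regards a bet on the next revision of his own posterior mean as fair. Someone who started from a different prior generally does not. Which side of the bet would she take? And how does its value to her depend on the quality of the information to come?

\paragraph{The theorem.} \citet{KLS21}, henceforth KLS, answer these questions with a result they call \emph{information validates the prior}. Suppose Bob is more optimistic than Anne in the likelihood-ratio order, and experiments have monotone likelihood ratios. Then Anne's forecast of Bob's posterior mean lies between the two prior means, and it moves toward her own as the experiment becomes more informative in the sense of \citet{Blackwell53}. KLS apply the result to voluntary testing and to costly signaling. Their proof conditions on the less informative signal and then runs through a sequence of stochastic-dominance comparisons.

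\paragraph{A short proof.} Section~\ref{sec:IVP} proves the full theorem without those comparisons. Let Bob see the less informative signal first and the more informative one second, and consider the bet that pays the change in his mean at the second step. This bet is fair for Bob at any stake chosen after the first signal. Anne values it as Bob would if the stake were the likelihood ratio of the second signal between her beliefs and his. That ratio is low when Bob's mean is high. So there is a stake, depending only on the first signal, that is above the ratio whenever the bet wins and below it whenever the bet loses. The bet is therefore worth at most zero to Anne, which is the claim.

\paragraph{Weaker comparisons.} KLS ask whether the Blackwell ranking can be relaxed. Section~\ref{sec:weaker} gives one such relaxation as a by-product. It plays no role in the proof of the theorem.

\section{The Theorem and Its Proof}
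\label{sec:IVP}

The setting is that of KLS. There are finitely many real states, $\omega_1\leq\dots\leq\omega_L$.\footnote{Labels may repeat, as when distinct states are relabeled by a weakly increasing function. In that case $\omega'>\omega$ means that $\omega'$ comes later in the list. The hypotheses must cover tied states in this way. To see why, take states $(0,0,1)$, priors $\beta_A=(\frac23,\frac16,\frac16)$ and $\beta_B=(\frac13,\frac13,\frac13)$, and an experiment revealing only whether the second state obtains. The ordering conditions below hold for all pairs with different labels, but Anne's expectation of Bob's posterior mean is $\frac5{12}$, above his prior mean of $\frac13$.} Anne and Bob have full-support priors $\beta_A$ and $\beta_B$, with means $m_A$ and $m_B$. We write $\beta_A\leq_{LR}\beta_B$ if $\beta_A(\omega)/\beta_B(\omega)$ is decreasing in $\omega$. Monotonicity is always meant weakly.

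An \emph{experiment} $\cE$ draws a signal $s$ from a measurable space according to a density $p(s|\omega)$ with respect to a $\sigma$-finite measure. It is an \emph{MLRP-experiment} if its signals can be totally ordered so that
\[
p(s'|\omega')\,p(s|\omega)\geq p(s'|\omega)\,p(s|\omega')
\quad\text{whenever } s'\succ s \text{ and } \omega'>\omega .
\]
It is \emph{more informative} than $\tE$ if there is a state-independent Markov kernel $Q$ such that, in every state, drawing $s$ from $\cE$ and then $\tilde s$ from $Q(\cdot|s)$ gives $\tilde s$ its distribution under $\tE$.

Individual $i$ assigns signal $s$ the density $p_i(s)\equiv\sum_\omega\beta_i(\omega)p(s|\omega)$. By full support, $p_A$ and $p_B$ vanish on the same set of signals, which we discard. Let $m_i^s$ be $i$'s posterior mean after $s$, and let $\E_i$ denote expectation under $i$'s prior, with a superscript for the experiment when that is helpful.

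\begin{theorem}[KLS, Theorem 1]
\label{thm:IVP}
Suppose that $\beta_A\leq_{LR}\beta_B$, that $\cE$ and $\tE$ are MLRP-experiments, and that $\cE$ is more informative than $\tE$. Then
\begin{align}
m_A&\leq \E_A^{\cE}[m_B^s]\leq \E_A^{\tE}[m_B^{\tilde s}]\leq m_B, \label{e:A}\\
m_A&\leq \E_B^{\tE}[m_A^{\tilde s}]\leq \E_B^{\cE}[m_A^{s}]\leq m_B. \label{e:B}
\end{align}
\end{theorem}

\begin{proof}
We first prove the middle inequality of \eqref{e:A}, without using the MLRP of $\tE$. Let
\[
\ell(s)\equiv\frac{p_A(s)}{p_B(s)}=\E_B\!\left[\frac{\beta_A(\omega)}{\beta_B(\omega)}\,\Big|\,s\right].
\]
For any increasing function $h$ of the state and any $s'\succ s$, Bayes' rule and the MLRP give
\begin{multline}
\label{e:mono}
\E_B[h|s']-\E_B[h|s]\\
=\sum_{\omega'>\omega}\frac{\beta_B(\omega)\beta_B(\omega')}{p_B(s)p_B(s')}
\big[h(\omega')-h(\omega)\big]\big[p(s'|\omega')p(s|\omega)-p(s'|\omega)p(s|\omega')\big]\geq0 .
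\end{multline}
Taking $h(\omega)=\omega$ and $h=-\beta_A/\beta_B$ shows that $m_B^s$ increases in $s$ and $\ell(s)$ decreases. Define $\phi(x)\equiv\sup\{\ell(s'):m_B^{s'}>x\}$, with $\sup\emptyset=0$. This function is bounded and decreasing, hence measurable, and
\begin{equation}
\label{e:stake}
\ell(s)\leq\phi(x)\ \text{ if } m_B^s>x,
\qquad
\ell(s)\geq\phi(x)\ \text{ if } m_B^s\leq x .
\end{equation}
The first case holds by definition, and the second because every $s'$ in the supremum then has $s'\succ s$.

Now draw $\tilde s$ from $Q(\cdot|s)$. Since Anne and Bob agree on $Q$, her distribution of $(s,\tilde s)$ has density $\ell(s)$ with respect to his. Applying \eqref{e:stake} at $x=m_B^{\tilde s}$,
\begin{equation}
\label{e:key}
\E_A\big[m_B^s-m_B^{\tilde s}\big]
=\E_B\big[\ell(s)\,(m_B^s-m_B^{\tilde s})\big]
\leq\E_B\big[\phi(m_B^{\tilde s})\,(m_B^s-m_B^{\tilde s})\big]
=0 .
\end{equation}
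The last equality holds because $m_B^s=\E_B[\omega|s,\tilde s]$, so that $\E_B[m_B^s|\tilde s]=m_B^{\tilde s}$.

The outer inequalities of \eqref{e:A} are special cases of the middle one. For the left, compare $\cE$ with full revelation, which is an MLRP-experiment and gives Anne the forecast $m_A$. For the right, compare $\tE$ with no information, which gives her the forecast $m_B$. Finally, exchanging the two names, negating the states, and reversing the orders on signals preserves the hypotheses and turns \eqref{e:A} into \eqref{e:B}.
\end{proof}

A binary state, $\omega\in\{0,1\}$, illustrates the role of $\ell$. There $\ell(s)$ has mean one under Bob's prior and is an affine function of $m_B^s$, with slope $(m_A-m_B)/[m_B(1-m_B)]$. Hence
\[
\E_A^{\cE}[m_B^s]=\E_B^{\cE}[\ell(s)\,m_B^s]
=m_B-(m_B-m_A)\,\frac{\operatorname{Var}_B(m_B^s)}{\operatorname{Var}_B(\omega)} .
\]
Anne expects Bob to close a fraction of the gap between them equal to the fraction of his variance that the experiment resolves. With more states, $\ell(s)$ need not be affine in $m_B^s$. What survives is that the two move in opposite directions, and \eqref{e:key} shows that this is enough.

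To our knowledge, the original proof has been the simplest available; \citet[Section 6.5]{Liang22} gives an expository treatment of the result. KLS fix $\tilde s$ and make three comparisons by first-order stochastic dominance:
\begin{enumerate}
\item[i.] between Anne's and Bob's interim beliefs about the state, using that updating preserves the likelihood-ratio order and that this order implies dominance;
\item[ii.] between the distributions of $s$ in different states, using the MLRP;\footnote{This comparison has to be made conditional on $\tilde s$. In the July 2020 version of KLS (arXiv:2005.05714), a footnote to the proof equates the distribution of $s$ given $(\omega,\tilde s)$ with its distribution given $\omega$. That fails, for instance, if $s$ is noisy and $\tilde s=s$. The argument can be repaired with a further step showing that the MLRP survives conditioning on $\tilde s$. The issue does not arise in our proof.}
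\item[iii.] between Anne's and Bob's interim forecasts of $s$, by combining the first two.
\end{enumerate}
Our proof shares with theirs the joint construction of the signals, the monotonicity of $m_B^s$, the martingale property, and the reduction of the outer inequalities to extreme experiments. The three comparisons are replaced by \eqref{e:stake}, which comes from using the monotonicity of Bob's posterior expectations a second time. The argument for \eqref{e:A} never involves Anne's posterior, the conditional distribution of $s$ given $\tilde s$, or a distribution function on the signal space. It also delivers two refinements noted by KLS: the middle inequalities need the MLRP only for $\cE$, and $m_A\leq\E_A^{\cE}[m_B^s]$ holds for every experiment.

The individual ingredients are known. \citet{AC16} reweight by the ratio of priors to study persuasion with heterogeneous priors. The monotonicity in \eqref{e:mono} is familiar from \citet{Milgrom81}, and the expansion is an instance of the composition formula in \citet{Karlin68}. \citet[Proposition 4]{HR20} use such expansions to show that both the likelihood ratio of signals and the posterior probabilities of upper sets are monotone. Subtracting the value of one function at the point where another changes sign is a standard way to prove Chebyshev's inequality for oppositely ordered functions \citep[for which see][]{HLP52}, and \eqref{e:key} is a conditional form of that argument. The closest economic idea is in \citet{RS10}. Their sender maximizes the expected product of two posterior means and gains from pooling prospects that the two means rank oppositely; \citet{OR23} relate that objective to heterogeneous priors. Our contribution is to observe that the signals of an MLRP-experiment are oppositely ranked in just this way, by $\ell(s)$ and $m_B^s$, and that this yields all of Theorem~\ref{thm:IVP}.

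\section{Weaker Comparisons of Experiments}
\label{sec:weaker}

Property \eqref{e:stake} concerns $\cE$ alone, so it can be used even when $\tE$ is not a garbling of $\cE$. Say that $\cE$ is \emph{more dispersive for Bob} than $\tE$ if, for every increasing function $h$ of the state and every concave $\Phi:\Reals\to\Reals$,
\begin{equation}
\label{e:disp}
\E_B^{\cE}\big[\Phi(\E_B[h|s])\big]\leq\E_B^{\tE}\big[\Phi(\E_B[h|\tilde s])\big].
\end{equation}
Comparisons of this kind are studied by \citet{GP10} and \citet{BDEV14}. By Jensen's inequality, a more informative experiment is more dispersive.

\begin{proposition}
\label{prop:disp}
Suppose that $\beta_A\leq_{LR}\beta_B$ and that $\cE$ is an MLRP-experiment. If $\cE$ is more dispersive for Bob than $\tE$, then $\E_A^{\cE}[m_B^s]\leq\E_A^{\tE}[m_B^{\tilde s}]$.
\end{proposition}

Appendix~\ref{app:proofs} contains the proof. The hypothesis is strictly weaker than a Blackwell ranking, even among MLRP-experiments. Take three states, a uniform prior for Bob, and binary signals, with the high signal having probabilities $(0,\frac12,1)$ under $\cE$ and $(\frac13,\frac13,\frac23)$ under $\tE$. In any garbling of $\cE$, the middle probability is the average of the other two, so $\tE$ is not a garbling. Yet Bob's posteriors under $\tE$, $(\frac25,\frac25,\frac15)$ and $(\frac14,\frac14,\frac12)$, lie in the first-order sense between his posteriors under $\cE$, $(\frac23,\frac13,0)$ and $(0,\frac13,\frac23)$. Thus, for increasing $h$, $\E_B[h|\tilde s]$ lies between the two values of $\E_B[h|s]$ and has the same mean. Since a concave function lies above its chords, \eqref{e:disp} follows.

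\section{Conclusion}
\label{sec:conclusion}

The first equality in \eqref{e:key} needs no ordering assumptions. For any full-support priors and any Blackwell-ranked experiments, it says that
\[
\E_A^{\cE}[m_B^s]-\E_A^{\tE}[m_B^{\tilde s}]
=\E_B\big[\operatorname{Cov}_B\big(\ell(s),m_B^s\,\big|\,\tilde s\big)\big].
\]
The hypotheses of Theorem~\ref{thm:IVP} serve only to sign this covariance. In applications where they fail, one can instead check directly whether the signals that raise Bob's mean are those that Anne finds relatively unlikely.

\appendix
\section{Proofs}
\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:disp}]
We use a standard argument with conjugate functions. Take $\ell$ and $\phi$ from the proof of Theorem~\ref{thm:IVP}, and let $\tilde\ell(\tilde s)\equiv\E_B[\beta_A/\beta_B\,|\,\tilde s]$ be the corresponding likelihood ratio for $\tE$. Define
\[
\Phi(x)\equiv\int_0^x\phi(z)\,\mathrm dz,
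\qquad
\Psi(y)\equiv\min_{x\in[\omega_1,\omega_L]}\{xy-\Phi(x)\}.
\]
Both are concave: $\Phi$ because $\phi$ decreases, and $\Psi$ because it is a minimum of affine functions. By construction, $\Phi(x)+\Psi(y)\leq xy$ for all $x\in[\omega_1,\omega_L]$ and $y\in\Reals$. By \eqref{e:stake}, the function $x\mapsto x\ell(s)-\Phi(x)$ decreases up to $m_B^s$ and increases thereafter, so equality holds at $(x,y)=(m_B^s,\ell(s))$.

Condition \eqref{e:disp} also holds for decreasing $h$, as one sees by negating both $h$ and the argument of the concave function. Applying it to $h(\omega)=\omega$ with $\Phi$, and to $h=\beta_A/\beta_B$ with $\Psi$, gives
\begin{align*}
\E_A^{\cE}[m_B^s]=\E_B^{\cE}\big[\ell(s)\,m_B^s\big]
&=\E_B^{\cE}\big[\Phi(m_B^s)+\Psi(\ell(s))\big]\\
&\leq\E_B^{\tE}\big[\Phi(m_B^{\tilde s})+\Psi(\tilde\ell(\tilde s))\big]
\leq\E_B^{\tE}\big[\tilde\ell(\tilde s)\,m_B^{\tilde s}\big]
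=\E_A^{\tE}[m_B^{\tilde s}].\qedhere
\end{align*}
\end{proof}

\singlespacing
\end{document}
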